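\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\tilde v}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Absence of time-periodic motion for gradient systems\\ in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded time-periodic solutions of reaction-diffusion equations of gradient type on $\R^N$ are known to be stationary when $N\le 2$. For $N\ge3$ the question has remained open, even for scalar equations. We prove that they are stationary in every dimension, for systems as well, with no symmetry, decay or non-degeneracy assumption. The proof follows the evolution of localized energy and gives an exponential estimate with the optimal rate. The same method yields a sharp regularity threshold for the existence of quasi-periodic solutions.
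\end{abstract}

\section{Introduction}

\subsection{Gradient systems on the whole space}

This paper is concerned with solutions $v:\R^N\times\R\to\R^k$ of the system
\begin{equation}\label{eq}
v_t-\Delta v=-\nabla V(v).
\end{equation}
Our only assumption on the potential $V:\R^k\to\R$ is that
$$
V \text{ is of class } C^1 \text{ and } \nabla V \text{ is locally Lipschitz.}\leqno{(\mathrm H)}
$$
For $k=1$ this covers every equation $u_t=\Delta u+f(u)$ with a locally Lipschitz nonlinearity $f$. Solutions are always understood in the classical sense.

Formally, \eqref{eq} is the gradient flow of the energy with density
$$
e(v)=\tfrac12|\nabla v|^2+V(v).
$$
When the total energy is finite, it decreases strictly unless $v$ is stationary, so that $v$ never comes back to an earlier state. For a solution which is merely bounded, this argument is not available. What is dissipated in a ball during one cycle might be replaced by energy coming from infinity. One is thus led to the following question:

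\begin{center}
\emph{Can a bounded solution of \eqref{eq} be periodic in time without being stationary?}
\end{center}

Gallay and Slijep\v cevi\'c \cite{GS1} proved that it cannot if $N\le2$. For $N\ge 3$ they found periodic solutions of an equation which depends explicitly on $x$. For \eqref{eq} itself in higher dimensions, the best result we know of is due to Pol\'a\v cik \cite{P3}. It excludes radial periodic solutions of scalar equations with generic nonlinearities. Our main result answers the question in general.

\begin{theorem}\label{main}
Let $N\ge1$, $k\ge1$, and assume that $V$ satisfies $(\mathrm H)$. Every bounded solution of \eqref{eq} on $\R^N\times\R$ which is periodic in time is stationary.
\end{theorem}

\subsection{Exponentially slow motion}

Theorem \ref{main} follows from a local estimate, in which we allow the potential to depend on $x$. Consider
\begin{equation}\label{eqx}
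v_t-\Delta v=-\nabla_yV(x,v),
\end{equation}
where $V(x,y)$ and $\nabla_yV(x,y)$ are continuous, and $\nabla_yV$ is Lipschitz in $y$ on compact sets. For a solution of period $T$ we set $\omega=2\pi/T$, we denote by $\av{\cdot}$ the average over one period, and we write
$$
\bar v=\av v,\qquad \tv=v-\bar v .
$$
Let $B_R$ be the ball of radius $R$ centered at the origin. We say that a number $L\ge0$ is \emph{admissible on $B_R$} if
\begin{equation}\label{semi}
\big(\nabla_yV(x,y)-\nabla_yV(x,z)\big)\cdot(y-z)\ge-L|y-z|^2
\end{equation}
for all $x\in B_R$ and all $y,z$ in the convex hull of the range of $v(x,\cdot)$. We then define $\kappa>0$ by
\begin{equation}\label{kappa}
4\kappa^2(L+\kappa^2)=\omega^2,\qquad\text{that is,}\qquad
\kappa^2=\tfrac12\big(\sqrt{L^2+\omega^2}-L\big).
\end{equation}

\begin{theorem}\label{local}
Let $v$ be a $T$-periodic solution of \eqref{eqx}, defined for $x$ in a neighborhood of $\overline{B_R}$, and let $L$ be admissible on $B_R$. Set $C_0=5e^6$. Then, for $0<r\le R$,
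\begin{equation}\label{osc}
\int_{B_r}\av{|\tv|^2}\le C_0\,e^{-2\kappa(R-r)}\int_{B_R}\av{|\tv|^2}.
\end{equation}
If moreover $r\le R-3/\kappa$, then
\begin{equation}\label{speed}
\int_{B_r}\av{|v_t|^2}\le C_0\,\omega^2e^{-2\kappa(R-r)}\int_{B_R}\av{|\tv|^2}.
\end{equation}
\end{theorem}

Thus a periodic motion of bounded amplitude, sustained from outside a large ball, is exponentially slow near the center, whatever the solution looks like inside. The rate $\kappa$ cannot be improved. Indeed, for $k=1$ and $V(y)=-Ly^2/2$, the function
$$
v(x,t)=e^{\kappa x_1}\cos\Big(\omega t+\frac{\omega x_1}{2\kappa}\Big)
$$
is a solution.

Since $C_0$ is an absolute constant, we may let $L$ grow with $R$. This shows how strong the dependence on $x$ has to be in order to produce periodic solutions.

\begin{corollary}\label{inhom}
Let $v$ be a bounded time-periodic solution of \eqref{eqx} on $\R^N\times\R$. Assume that there are numbers $L(R)$, admissible on $B_R$, with $L(R)=o(R^2)$ as $R\to\infty$. Then $v$ is stationary.
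\end{corollary}

This condition is optimal as well. For any $c>0$, the function $u=\cos(cNt+c|x|^2/2)$ solves $u_t=\Delta u+c^2|x|^2u$.

Theorem \ref{main} also has a quantitative form for solutions which are not periodic. In a genuine gradient flow, the dissipation between two times is a difference of energies, and is therefore controlled by the distance between the two end states. This last property survives on $\R^N$.

\begin{theorem}\label{return}
Assume $(\mathrm H)$ and let $v$ be a solution of \eqref{eq} on $\R^N\times[-1,T]$ with $|v|\le M$. Let $L$ be a Lipschitz constant of $\nabla V$ on $\{|y|\le M\}$, let $\kappa$ be given by \eqref{kappa} with $\omega=2\pi/T$, and set
$$
\delta(x)=|v(x,T)-v(x,0)|+|\nabla v(x,T)-\nabla v(x,0)|.
$$
There exists a constant $C$, depending only on $N$, $V$, $M$ and $T$, such that
$$
\int_0^T\!\!\int_{\R^N}e^{-\kappa|x|}|v_t|^2\,dx\,dt\le C\int_{\R^N}e^{-\kappa|x|}\delta(x)\,dx .
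$$
In particular, suppose that a bounded solution on $\R^N\times(0,\infty)$ satisfies $v(\cdot,t+T)-v(\cdot,t)\to0$ locally uniformly as $t\to\infty$, for a single $T>0$. Then $v_t(\cdot,t)\to0$ locally uniformly.
\end{theorem}

\subsection{Motions with several frequencies}

What matters in a periodic motion is that its nonzero frequencies stay away from zero. We next determine how far this can be relaxed.

Consider the set of solutions of \eqref{eq} on $\R^N\times\R$ with $|v|\le M$, endowed with locally uniform convergence. Let $\mathbb P$ be a Borel probability measure on this set which is invariant under time translations. In this context $\av\cdot$ denotes expectation, $\bar v$ is the conditional expectation of $v$ with respect to the invariant events, and $\tv=v-\bar v$. For a periodic orbit this agrees with the previous notation. The \emph{power spectrum} at the point $x$ is the positive measure $\mathfrak m_x$ on $\R$ defined by
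$$
\av{\tv(x,t)\cdot\tv(x,0)}=\int_\R e^{i\xi t}\,d\mathfrak m_x(\xi).
$$
It has no atom at $0$, and its mass is at most $M^2$.

\begin{theorem}\label{spectrum}
Let $N\ge2$ and assume $(\mathrm H)$. Suppose that there is a constant $K$ such that
\begin{equation}\label{infra}
\mathfrak m_x([-\lambda,\lambda])\le K\lambda^{N-2}\qquad\text{for all } x\in\R^N,\ 0<\lambda\le1 .
\end{equation}
Then $\mathbb P$-almost every solution is stationary.
\end{theorem}

For $N=2$ the assumption always holds, and we recover the result of Gallay and Slijep\v cevi\'c. For $N=3$ it holds as soon as the time correlations are bounded in $L^1(dt)$, uniformly in $x$, because $\mathfrak m_x$ then has a bounded density. For quasi-periodic solutions we obtain the following, where $\T^n=\R^n/\Z^n$.

\begin{corollary}\label{qp}
Let $N\ge 2$, assume $(\mathrm H)$, and let $v(x,t)=\Phi(x,t\nu)$ solve \eqref{eq}, with $\Phi:\R^N\times\T^n\to\R^k$ bounded and continuous. Suppose that $|j\cdot\nu|\ge c|j|^{-\tau}$ for all $j\in\Z^n\setminus\{0\}$, where $c,\tau>0$, and that
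\begin{equation}\label{Hs}
\sup_{x\in\R^N}\|\Phi(x,\cdot)\|_{H^s(\T^n)}<\infty
\end{equation}
for some $s\ge\tau(N-2)/2$. Then $v$ is stationary.
\end{corollary}

Below this threshold, two frequencies are enough to sustain a perpetual motion.

\begin{theorem}\label{example}
Let $N\ge3$ and $0\le s<(N-2)/2$. There exist an integer $k$, a potential $V\in C^2(\R^k)$, a vector $\nu\in\R^2$ with $|j\cdot\nu|\ge c|j|^{-1}$ on $\Z^2\setminus\{0\}$, and a smooth bounded map $\Phi:\R^N\times\T^2\to\R^k$ satisfying \eqref{Hs}, such that $v(x,t)=\Phi(x,t\nu)$ solves \eqref{eq} and
$$
|v_t(0,t)|=1\qquad\text{for all } t\in\R .
$$
If $s=0$, the potential is of class $C^\infty$.
\end{theorem}

These solutions satisfy $\mathfrak m_x([-\lambda,\lambda])\le K\lambda^{2s}$, by \eqref{dioph} below. Hence the exponent $N-2$ in \eqref{infra} is optimal in every dimension $N\ge3$. The construction needs many components, and we make no claim about the existence of quasi-periodic solutions of scalar equations.

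\subsection{Other dissipative equations}

No maximum principle is involved in our arguments, and they extend to equations of other types. We illustrate this with the damped wave system
\begin{equation}\label{wave}
\vartheta v_{tt}+v_t-\Delta v=-\nabla V(v),\qquad\vartheta>0,
\end{equation}
and the Cahn--Hilliard system
\begin{equation}\label{CH}
v_t=\Delta\mu,\qquad \mu=-\Delta v+\nabla V(v).
\end{equation}
The damped wave equation is treated in \cite{GS1} for $N\le2$. The Cahn--Hilliard equation lies outside the framework of \cite{GS1,GS2} in all dimensions, as is pointed out in \cite[Section 2]{GS2}.

\begin{theorem}\label{other}
Let $N\ge1$ and let $V$ be smooth. Let $v$ be a smooth solution of \eqref{wave} or of \eqref{CH} on $\R^N\times\R$, bounded together with its derivatives. If $v$ is periodic in time, then it is stationary.
\end{theorem}

\medskip
\noindent{\bf Earlier work.}
For positive solutions of scalar equations which are localized in space, the energy is a Lyapunov functional under natural assumptions, and much is known about convergence to equilibrium. We refer to Busca, Jendoubi and Pol\'a\v cik \cite{BJP} and to Hamel and Ninomiya \cite{HN}. General bounded solutions behave differently. Already for $N=1$ they need not approach the set of equilibria, even locally. This was indicated by Eckmann and Rougemont \cite{ER} and proved by Pol\'a\v cik \cite{P1}; see also the survey \cite{P2}.

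Gallay and Slijep\v cevi\'c \cite{GS1,GS2} investigated which features of gradient flows persist for such solutions. They use only the local balance of energy and the fact that the square of the energy flux is bounded by a multiple of the dissipation. For $N\le2$ they deduce that there are no periodic orbits, and that a bounded solution spends most of its time near equilibria. For $N\ge3$, their periodic solution of an equation $u_t=\Delta u+F(x,u)$ shows that some further ingredient is needed. Pol\'a\v cik \cite{P3} later excluded bounded radial periodic solutions of $u_t=\Delta u+f(u)$ for $N\ge4$, when $f$ is $C^2$ with non-degenerate zeros, and obtained weaker results for $N=3$.

For the linear equation $u_t=\Delta u+q(x)u$, periodic solutions correspond to generalized eigenfunctions with imaginary eigenvalues. Their absence is then a matter of self-adjointness, in the spirit of the theorems of Shnol (see \cite{Simon}) and Sears \cite{Sears}. The quadratic threshold in Corollary \ref{inhom} is familiar from that theory.

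\subsection{Elements in the proofs}

Like the work of Bethuel, Orlandi and Smets \cite{BOS} on the slow motion of fronts for \eqref{eq} in one space dimension, our approach starts from the localized energy identity
\begin{equation}\label{loc}
\frac d{dt}\int\chi\,e(v)=-\int\chi\,|v_t|^2-\int (v_t\cdot\nabla v)\cdot\nabla\chi ,
\end{equation}
where $v_t\cdot\nabla v$ is the vector with components $v_t\cdot\partial_iv$. The idea of \cite{BOS} is to arrange that the part of the solution about which nothing is known does not contribute to the last term. In their setting this part consists of the fronts, and it is removed by integrating by parts and taking $\chi$ affine near them. What remains is quadratic in the deviation from a well of $V$, and this deviation decays exponentially. No information on stationary solutions or on their spectrum is required.

For a periodic solution, the part about which nothing is known is the mean $\bar v$. It may be of order one everywhere, so no choice of $\chi$ can avoid it. It disappears, however, when \eqref{loc} is integrated over a period:
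$$
\av{v_t\cdot\nabla v}=\av{v_t\cdot\nabla\tv}.
$$
The remaining flux is quadratic in $\tv$. A Caccioppoli inequality bounds $\nabla\tv$ by $\tv$. Wirtinger's inequality, which takes the place of the non-degeneracy of the wells in \cite{BOS}, bounds $\tv$ by $v_t$. Hence the flux is controlled by the dissipation itself, and not only by its square root.

In pointwise form, we construct a corrected flux $J$ such that
$$
\dv J\ge2\kappa|J| .
$$
The corresponding inequality in \cite{GS1,GS2} is $\dv J\ge c|J|^2$, which has nontrivial bounded solutions precisely when $N\ge3$. The linear inequality has none in any dimension.

The other ingredients are classical. The splitting into mean and oscillation is standard for time-periodic problems (see e.g.\ \cite{Kyed}). Differential inequalities for the energy in expanding domains are the usual way to prove Saint-Venant's principle \cite{Toupin}. In Theorem \ref{example} we choose the solution first and then build the potential by means of Nash's embedding theorem. This device was used by Tao \cite{Tao} for Hamiltonian equations.

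\numberwithin{equation}{section}

\section{The averaged energy identity}\label{averaged}

We begin with a remark on regularity. If $v$ solves \eqref{eqx}, then $v_t$ solves a heat equation with locally bounded right-hand side. By interior $L^p$ estimates, $\nabla v_t$ is continuous. We therefore have the pointwise form of \eqref{loc},
\begin{equation}\label{balance}
\partial_te(v)=\dv(v_t\cdot\nabla v)-|v_t|^2 .
\end{equation}
If $v$ solves \eqref{eq} on the whole space and $|v|\le M$, then $v_t$, $\nabla v$, $\nabla^2v$ and $\nabla v_t$ are bounded and uniformly H\"older continuous after one unit of time. The bounds depend only on $N$, $V$ and $M$.

In this section we treat together the situations of Theorems \ref{local} and \ref{spectrum}. In the latter, $L$ is a Lipschitz constant of $\nabla V$ on $\{|y|\le M\}$, a set which contains the values of $\bar v$. In both cases the operations $\av\cdot$ and $v\mapsto\bar v$ commute with derivatives in $x$, and time derivatives have zero average. Moreover
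\begin{equation}\label{orth}
\av{v_t\cdot h}=0,\qquad\av{\tv\cdot h}=0
\end{equation}
whenever $h$ is bounded and invariant under time translations. This applies when $h$ is a derivative or a function of $\bar v$. We introduce three continuous functions of $x$:
$$
a=\av{|\tv|^2},\qquad g=\av{|\nabla\tv|^2},\qquad d=\av{|v_t|^2}.
$$

\begin{lemma}\label{identities}
We have $\av{\tv\cdot v_t}=0$ and
\begin{align}
\dv\av{v_t\cdot\nabla\tv}&=d,\label{id1}\\
\dv\av{\tv\cdot\nabla\tv}&\ge g-La.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds because $\tv\cdot v_t=\frac12\partial_t|\tv|^2$. Averaging \eqref{balance} gives $\dv\av{v_t\cdot\nabla v}=d$. Since $\av{v_t\cdot\nabla\bar v}=0$ by \eqref{orth}, this proves \eqref{id1}.

Next, using \eqref{orth} with $h=\Delta\bar v$, and then the equation,
$$
\dv\av{\tv\cdot\nabla\tv}=g+\av{\tv\cdot\Delta v}=g+\av{\tv\cdot v_t}+\av{\tv\cdot\nabla_yV(x,v)}.
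$$
The middle term vanishes. By \eqref{orth} and \eqref{semi}, the last one equals
$$
\big\langle(v-\bar v)\cdot\big(\nabla_yV(x,v)-\nabla_yV(x,\bar v)\big)\big\rangle\ge-La .\qedhere
$$
\end{proof}

\begin{lemma}\label{cacc}
For every Lipschitz function $\eta\ge0$ with compact support (contained in $\overline{B_R}$ in the case of Theorem \ref{local}),
\begin{equation}\label{cac}
\int\eta^2d\le4\int|\nabla\eta|^2g,\qquad\quad
\int\eta^2g\le\int\big(2L\eta^2+4|\nabla\eta|^2\big)a .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{id1} and \eqref{id2} by $\eta^2$ and integrate by parts. This gives
$$
\int\eta^2d\le2\int\eta|\nabla\eta|\sqrt{dg},\qquad
\int\eta^2g\le L\int\eta^2a+2\int\eta|\nabla\eta|\sqrt{ag}.
$$
Both claims follow from the inequality $2XY\le\frac12X^2+2Y^2$.
\end{proof}

\section{A linear bound for the flux}\label{flux}

We now assume that $v$ is $T$-periodic. Wirtinger's inequality and \eqref{kappa} give, at every point $x$,
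\begin{equation}\label{wirt}
d\ge\omega^2a=4\kappa^2(L+\kappa^2)\,a .
\end{equation}
We define
$$
J=\big\langle(v_t+2\kappa^2\tv)\cdot\nabla\tv\big\rangle,\qquad
Q=\tfrac12\big(d+4\kappa^4a\big)+2\kappa^2g .
$$

\begin{proposition}\label{core}
Under the assumptions of Theorem \ref{local}, we have on $B_R$
\begin{equation}\label{key}
\dv J\ge Q\ge2\kappa|J| .
\end{equation}
Consequently, the function $H(\rho)=\int_{B_\rho}\dv J$ satisfies
\begin{equation}\label{mono}
\frac12\int_{B_r}d\le H(r)\le e^{-2\kappa(\rho-r)}H(\rho)\qquad\text{for }0<r\le\rho\le R .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{identities},
$$
\dv J\ge d+2\kappa^2g-2\kappa^2La .
$$
By \eqref{wirt}, $\frac12d-2\kappa^2La\ge2\kappa^4a$, and the first inequality in \eqref{key} follows. Since $\av{\tv\cdot v_t}=0$, we have $\av{|v_t+2\kappa^2\tv|^2}=d+4\kappa^4a$. The Cauchy--Schwarz inequality therefore yields
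\begin{equation}\label{CS}
|J|\le(d+4\kappa^4a)^{1/2}g^{1/2}\le\frac{Q}{2\kappa},
\end{equation}
which is the second one. By the divergence theorem,
$$
H'(\rho)=\int_{\partial B_\rho}\dv J\ge2\kappa\int_{\partial B_\rho}|J|\ge2\kappa H(\rho).
$$
Together with $Q\ge d/2$, this proves \eqref{mono}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{local}.}
Set $I=\int_{B_R}a$ and $R_i=R-i/\kappa$ for $i=1,2,3$. If $r>R_3$, then $C_0e^{-2\kappa(R-r)}\ge1$ and \eqref{osc} is obvious. We may thus assume that $0<r\le R_3$.

We apply Lemma \ref{cacc} with radial cut-off functions of slope $\kappa$. In view of \eqref{kappa}, we obtain
$$
\int_{B_{R_1}}g\le(2L+4\kappa^2)I\le\frac{\omega^2}{\kappa^2}I,
\qquad
\int_{B_{R_2}}d\le4\kappa^2\int_{B_{R_1}}g\le4\omega^2I .
$$
Since $4\kappa^4\le\omega^2$, it follows from \eqref{CS} that
$$
\int_{B_{R_2}}|J|\le\frac{\sqrt5\,\omega^2}{\kappa}I .
$$
The function $H$ is nondecreasing and $H(\rho)\le\int_{\partial B_\rho}|J|$. Hence
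$$
H(R_3)\le\kappa\int_{R_3}^{R_2}H(\rho)\,d\rho\le\sqrt5\,\omega^2I .
$$
Inequality \eqref{mono} with $\rho=R_3$ now gives
$$
\int_{B_r}d\le2\sqrt5\,e^6\,\omega^2e^{-2\kappa(R-r)}I .
$$
This proves \eqref{speed}, and \eqref{osc} follows by \eqref{wirt}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $|v|\le M$. A Lipschitz constant $L$ of $\nabla V$ on $\{|y|\le M\}$ is admissible on every ball, and $a\le M^2$. By \eqref{osc},
$$
\int_{B_r}a\le C_0M^2|B_R|\,e^{-2\kappa(R-r)}\qquad\text{for all }R\ge r,
$$
with $\kappa>0$ independent of $R$. Letting $R\to\infty$ we find $a\equiv0$, that is, $v=\bar v$.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{inhom}.}
Let $\kappa(R)$ correspond to $L(R)$. Since $\kappa^2\le\omega/2$, relation \eqref{kappa} gives
$$
\kappa(R)\ge\frac{\omega}{2\sqrt{L(R)+\omega/2}},
$$
so that $R\,\kappa(2R)\to\infty$. Set $I(R)=\int_{B_R}a$. By \eqref{osc}, we have $I(2R)\ge2^{N+1}I(R)$ for all large $R$. As $I(R)\le CR^N$, this forces $I\equiv0$.\qed

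\section{Proof of Theorem \ref{return}}

We repeat the previous computation and keep track of the terms coming from $t=0$ and $t=T$. Let $\av\cdot$ be the average over $[0,T]$, and define $\bar v,\tv,a,g,d$ and $Q$ as before. We write $[h]=h(\cdot,T)-h(\cdot,0)$.

On $\R^N\times[0,T]$ the functions $v$, $v_t$ and $\nabla v$ are bounded by a constant depending only on $N,V,M$. Hence the three quantities
$$
\av{\partial_te(v)}=\frac{[e(v)]}T,\qquad
\av{\tv\cdot v_t}=\frac{[|\tv|^2]}{2T},\qquad
\av{v_t\cdot\nabla\bar v}=\frac{[v]\cdot\nabla\bar v}T
$$
are bounded pointwise by $C\delta$. The second relation in \eqref{orth} still holds exactly. The function $t\mapsto v-t[v]/T$ takes the same value at $0$ and $T$, and Wirtinger's inequality applied to it gives $\omega^2a\le d+C\delta$.

Set $J=\av{v_t\cdot\nabla v}+2\kappa^2\av{\tv\cdot\nabla\tv}$. The proof of Lemma \ref{identities} now yields
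$$
\dv J\ge d+2\kappa^2g-2\kappa^2La-C\delta\ge Q-C\delta .
$$
On the other hand,
$$
2\kappa|J|\le\tfrac12\av{|v_t+2\kappa^2\tv|^2}+2\kappa^2g+C\delta\le Q+C\delta .
$$
We multiply the first inequality by $\chi=e^{-\kappa|x|}$ and integrate by parts, which is allowed since $J$ and $\dv J$ are bounded. We obtain
$$
\int\chi Q\le\kappa\int\chi|J|+C\int\chi\delta\le\frac12\int\chi Q+C\int\chi\delta .
$$
Since $Q\ge d/2$, the estimate follows.

For the last statement, we apply this estimate on the intervals $[t,t+T]$. The corresponding functions $\delta$ are uniformly bounded. They tend to zero locally uniformly as $t\to\infty$, by the assumption and the bound on $\nabla^2v$. Hence $\int_t^{t+T}\!\int\chi|v_t|^2\to0$, and we conclude by the uniform continuity of $v_t$.\qed

\section{Proof of Theorem \ref{spectrum}}

In this section $C$ and $c$ denote positive constants depending only on $N,V,M$ and $K$.

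\medskip
\noindent{\bf Step 1: a substitute for Wirtinger's inequality.} We have
\begin{equation}\label{subst}
a\le C\,d^{\frac{N-2}N}\qquad\text{on }\R^N,
\end{equation}
where the right-hand side is read as $C$ if $N=2$.

\begin{proof}
By definition of the power spectrum,
$$
a(x)=\mathfrak m_x(\R),\qquad d(x)=\int_\R\xi^2\,d\mathfrak m_x(\xi).
$$
If $d(x)=0$, then $a(x)=0$, because $\mathfrak m_x$ has no atom at $0$. Assume that $d(x)>0$. After replacing $K$ by $\max(K,M^2)$, inequality \eqref{infra} holds for all $\lambda>0$. Therefore
$$
a(x)\le K\lambda^{N-2}+\lambda^{-2}d(x),
$$
and we choose $\lambda=d(x)^{1/N}$.
\end{proof}

\noindent{\bf Step 2: growth of the dissipation.} Set $D(R)=\int_{B_R}d$. For $R\ge1$,
\begin{equation}\label{growth}
D(4R)\ge D(R)+c\,D(R)^{\frac N{N-1}} .
\end{equation}

\begin{proof}
Let $U=B_{4R}\setminus B_R$, $U'=B_{3R}\setminus B_{2R}$, and $E=\int_Ud=D(4R)-D(R)$. By the second inequality in \eqref{cac}, then \eqref{subst} and H\"older's inequality,
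$$
\int_{U'}g\le C\int_Ua\le CR^2E^{\frac{N-2}N}.
$$
For $2R\le\rho\le3R$, identity \eqref{id1} gives
$$
D(R)\le D(\rho)\le\int_{\partial B_\rho}\sqrt{dg}.
$$
Averaging with respect to $\rho$, we find
$$
D(R)\le\frac1R\,E^{1/2}\Big(\int_{U'}g\Big)^{1/2}\le CE^{\frac{N-1}N},
$$
which is \eqref{growth}.
\end{proof}

\noindent{\bf Step 3: conclusion.}
Suppose that $D(R_0)>0$ for some $R_0\ge1$, and set $D_i=D(4^iR_0)$. By \eqref{growth}, we have $D_i\to\infty$, and hence also $D_{i+1}/D_i\to\infty$. This is impossible, since $d$ is bounded and so $D_i\le C(4^iR_0)^N$. Therefore $d\equiv0$. For each $(x,t)$ we thus have $v_t(x,t)=0$ almost surely, and by continuity $v_t\equiv0$ almost surely.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{qp}.}
For every $p\in\T^n$, the function $\Phi(x,p+t\nu)$ is a locally uniform limit of time translates of $v$, hence a solution. The image of the Haar measure of $\T^n$ is an invariant measure $\mathbb P$. Its power spectrum $\mathfrak m_x$ consists of the masses $|\hat\Phi(x,j)|^2$ at the points $2\pi j\cdot\nu$, $j\ne0$.

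If $j\neq0$ and $2\pi|j\cdot\nu|\le\lambda$, then $|j|\ge(2\pi c/\lambda)^{1/\tau}$, with $c$ the constant in the Diophantine condition. Hence
\begin{equation}\label{dioph}
\mathfrak m_x([-\lambda,\lambda])\le\Big(\frac{\lambda}{2\pi c}\Big)^{2s/\tau}\sum_{j\neq0}|j|^{2s}|\hat\Phi(x,j)|^2 .
\end{equation}
Since $2s/\tau\ge N-2$, Theorem \ref{spectrum} applies. Thus $\Phi(x,p+t\nu)$ is independent of $t$ for almost every $p$, and by continuity for $p=0$.\qed

\section{Construction of quasi-periodic solutions}

This section contains the proof of Theorem \ref{example}. By Theorem \ref{spectrum}, the solution has to oscillate more and more slowly as $|x|$ grows. We achieve this by letting it follow a linear flow on a torus whose metric is progressively contracted along the flow. A hyperbolic automorphism of the torus keeps the picture compact.

\subsection{The target manifold}

Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Denote by $e^{\ell}>1$ and $e^{-\ell}$ its eigenvalues, and by $\nu$ and $\nu^\perp$ corresponding unit eigenvectors. The slope of $\nu$ is a quadratic irrational, so that $|j\cdot\nu|\ge c/|j|$ on $\Z^2\setminus\{0\}$.

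On $\T^2\times\R$, with variables $(p,\zeta)$, consider the metric
$$
e^{-2\zeta}(\nu\cdot dp)^2+e^{2\zeta}(\nu^\perp\cdot dp)^2+d\zeta^2
$$
and the orthonormal vector fields $X=e^\zeta\,\nu\cdot\partial_p$ and $Y=\partial_\zeta$. The map $(p,\zeta)\mapsto(Bp,\zeta+\ell)$ preserves the metric and both fields. The quotient by this map is a compact manifold $\mathcal N$, the standard example of Sol geometry. On $\mathcal N$, the function $\zeta$ is defined modulo $\ell$ and its gradient is $Y$. The Levi-Civita connection satisfies
\begin{equation}\label{conn}
\nabla_XX=Y,\qquad\nabla_XY=-X,\qquad\nabla_YX=\nabla_YY=0 .
\end{equation}

By Nash's theorem \cite{Nash}, every smooth compact Riemannian manifold has a smooth isometric embedding in a Euclidean space. Take such an embedding of $\mathcal N$ and replace each coordinate $y_i$ by the pair $(\varrho\cos(y_i/\varrho),\varrho\sin(y_i/\varrho))$, with $\varrho$ large. We obtain an isometric embedding whose image lies in a sphere $\{|z|=\varrho_0\}$ of some space $\R^{k-1}$.

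We identify $\mathcal N$ with its image. We denote by $\iota:\T^2\times\R\to\mathcal N$ the quotient map and by $\II$ the second fundamental form. Since $\mathcal N$ lies in a sphere, each $P\in\mathcal N$ is normal to $\mathcal N$ at $P$, and
\begin{equation}\label{sphere}
P\cdot\II(\xi,\xi)=-|\xi|^2\qquad\text{for }\xi\in T_P\mathcal N .
\end{equation}

\subsection{The solution}

The assumption $2s<N-2$ is exactly what allows us to choose a number $q$ with
\begin{equation}\label{q}
\frac N{2+2s}<q<\frac{N-1}{1+2s}.
\end{equation}
We define the following functions of $r=|x|$:
$$
\sigma=\frac q2\log(1+r^2),\qquad A=e^{-s\sigma},\qquad w=\frac1{1+\sigma},
$$
$$
b=r^{1-N}e^{(1+2s)\sigma}\int_0^r\rho^{N-1}e^{-(2+2s)\sigma(\rho)}d\rho,\qquad
\varphi=\int_0^re^{\sigma(\rho)}b(\rho)\,d\rho .
$$
The function $b$ is smooth and odd in $r$, and the others are smooth and even. We set
$$
\Phi(x,p)=\big(A\,\iota(p+\varphi\nu,\sigma),\,w\big)\in\R^{k-1}\times\R .
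$$
Thus $v(x,t)=\Phi(x,t\nu)=(AZ,w)$, where $Z=\iota((t+\varphi)\nu,\sigma)$.

The map $\Phi$ is smooth and bounded. To check \eqref{Hs}, let $i$ be the integer part of $\sigma/\ell$. Then $\iota(p,\sigma)=\iota(B^{-i}p,\sigma-i\ell)$. Composition with $B^{-i}$ permutes the Fourier modes and multiplies the length of each wave vector by at most $e^{i\ell}$. Hence $\|\iota(\cdot,\sigma)\|_{H^s}\le Ce^{s\sigma}=C/A$, which gives \eqref{Hs}.

With primes denoting derivatives in $r$, we have
$$
Z_t=e^{-\sigma}X,\qquad Z_r=bX+\sigma'Y .
$$
In particular $|v_t|=Ae^{-\sigma}$, which equals $1$ at $x=0$. By \eqref{conn},
$$
Z_{rr}=(b'-\sigma'b)X+(\sigma''+b^2)Y+\II(Z_r,Z_r).
$$
We insert these expressions in
$$
A^{-1}(\Delta-\partial_t)(AZ)=Z_{rr}+\Big(\frac{N-1}r-2s\sigma'\Big)Z_r+\frac{\Delta A}AZ-Z_t .
$$
The component along $X$ is
$$
b'+\Big(\frac{N-1}r-(1+2s)\sigma'\Big)b-e^{-\sigma},
$$
and it vanishes by the definition of $b$. We are left with
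\begin{equation}\label{force}
(\Delta-\partial_t)(AZ)=A\,(\beta Y+\mathcal H),
\end{equation}
where $\beta=\Delta\sigma+b^2-2s\sigma'^2$, and where the normal vector
\begin{equation}\label{normal}
\mathcal H=b^2\,\II(X,X)+2b\sigma'\,\II(X,Y)+\sigma'^2\,\II(Y,Y)+\frac{\Delta A}A\,P
\end{equation}
is evaluated at $P=Z$. By \eqref{sphere}, the quantity
$$
h=P\cdot\mathcal H=-b^2-\sigma'^2+\varrho_0^2\,\frac{\Delta A}A
$$
depends only on $r$.

\subsection{The potential}

The last component $w\in(0,1]$ of the solution determines $r$. We use it to turn the coefficients above into functions on the target space.

Let $\mathcal F$ be the space of smooth even functions $f(r)$ for which there is $\theta>0$ such that $(r\partial_r)^if=O(r^{-\theta})$ as $r\to\infty$, for every $i\ge0$. This space is stable under multiplication by $A^2$ and by $w^{-2}$.

\begin{lemma}\label{flat}
The functions $b^2$, $b\sigma'$, $\sigma'^2$, $\Delta\sigma$, $\Delta A/A$ and $\Delta w$ belong to $\mathcal F$. Every $f\in\mathcal F$, viewed as a function of $w\in(0,1]$, extends to a smooth function on $\R$ which vanishes for $w\le0$.
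\end{lemma}

\begin{proof}
By the first inequality in \eqref{q}, the integral in the definition of $b$ is bounded, together with all its derivatives with respect to $\log r$. Hence $(r\partial_r)^ib=O(r^{-\theta})$ with $\theta=N-1-q(1+2s)$, and $\theta>0$ by the second inequality in \eqref{q}. The first claim follows from this and from the explicit form of $\sigma$.

A smooth even function of $r$ is a smooth function of $r^2\in[0,\infty)$, and hence of $w\in(0,1]$. It can be extended smoothly to $w>1$. Near $w=0$ we have
$$
\frac d{dw}=-\frac{1+r^2}{q\,r^2w^2}\;r\partial_r,\qquad r\ge c\,e^{1/(qw)} .
$$
Each derivative of $f$ with respect to $w$ is therefore bounded by a power of $1/w$ times $e^{-\theta/(qw)}$, and tends to zero as $w\to0$.
\end{proof}

From now on we regard $\beta$, $h$ and the coefficients in \eqref{normal} as functions of $w$. Thus $\mathcal H=\mathcal H(P,w)$ is a smooth normal field on $\mathcal N$ with parameter $w$. We also have $A=A(w)=e^{s(1-1/w)}$.

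Write the points of a tubular neighborhood of $\mathcal N$ as $z=P+\mathbf n$, with $P\in\mathcal N$ and $\mathbf n$ normal at $P$. Let $\chi$ be a smooth function with compact support in this neighborhood, equal to $1$ near $\mathcal N$. For $w>0$ we set
$$
W(z,w)=\chi(z)\Big[\beta(w)\,\frac\ell{2\pi}\sin\Big(\frac{2\pi}\ell\Big(\zeta(P)+1-\frac1w\Big)\Big)+\mathbf n\cdot\mathcal H(P,w)\Big].
$$
By Lemma \ref{flat}, $W$ and all its derivatives tend to zero faster than any power of $w$ as $w\to0$, uniformly in $z$. By the same lemma, there is a smooth function $\alpha$ on $\R$, vanishing for $w\le0$, such that along the solution
\begin{equation}\label{alpha}
\frac{d\alpha}{dw}=\Delta w-A^2w^{-2}(\beta-sh).
\end{equation}
We finally define, for $y\in\R^{k-1}$,
$$
V(y,w)=\alpha(w)+A(w)^2\,W\Big(\frac y{A(w)},w\Big)\quad\text{if }w>0,\qquad V(y,w)=0\quad\text{if }w\le0 .
$$

\noindent{\bf Proof of Theorem \ref{example} completed.}
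The potential is smooth for $w\ne0$. Consider a derivative of $A^2W(y/A,w)$ which involves $i$ differentiations in $y$. It is a finite sum of products of $A^{2-i}$, a polynomial in $1/w$ and $z=y/A$, and a derivative of $W$. Since $z$ is bounded on the support of $W$, this derivative tends to zero uniformly as $w\to0$ when $i\le2$. Hence $V\in C^2$. If $s=0$, then $A\equiv1$, the restriction on $i$ is not needed, and $V\in C^\infty$.

It remains to check the equation. Along the solution we have $z=Z$, $\mathbf n=0$, and $\zeta(Z)=\sigma=1/w-1$ modulo $\ell$. At these points,
$$
W=0,\qquad\nabla_zW=\beta Y+\mathcal H,\qquad\partial_wW=\beta w^{-2}.
$$
By \eqref{force},
$$
\nabla_yV(v)=A(\beta Y+\mathcal H)=(\Delta-\partial_t)(AZ).
$$
Moreover $dA/dw=sAw^{-2}$ and $Z\cdot\nabla_zW=h$. Using \eqref{alpha}, we obtain
$$
\partial_wV(v)=\frac{d\alpha}{dw}+A^2w^{-2}(\beta-sh)=\Delta w=(\Delta-\partial_t)w .
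$$
Thus $v$ solves \eqref{eq}.\qed

\section{Proof of Theorem \ref{other}}

We no longer look for optimal constants, and we use the test function
$$
\chi(x)=\exp\big(-\eps\sqrt{1+|x|^2}\big),\qquad0<\eps\le1 .
$$
It satisfies $|\nabla\chi|\le\eps\chi$ and $|\nabla^2\chi|\le C\eps\chi$. Here and below, $C$ is independent of $\eps$. We set $\|f\|^2=\int\chi\av{|f|^2}$, the average being taken over one period. Since $v$ and its derivatives are bounded, all the norms below are finite and all integrations by parts are justified.

\subsection{The damped wave system}

Identity \eqref{balance} holds for \eqref{wave} once $\frac\vartheta2|v_t|^2$ is added to $e(v)$. Hence \eqref{id1} is unchanged. The right-hand side of \eqref{id2} acquires the term $\vartheta\av{\tv\cdot v_{tt}}=-\vartheta d$. Multiplying both relations by $\chi$ and integrating, we get
$$
\|v_t\|\le\eps\|\nabla\tv\|,\qquad
\|\nabla\tv\|^2\le L\|\tv\|^2+\vartheta\|v_t\|^2+\eps\|\tv\|\,\|\nabla\tv\| .
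$$
Since $\|\tv\|\le\omega^{-1}\|v_t\|$, the second inequality gives $\|\nabla\tv\|\le C\|v_t\|$. Therefore $\|v_t\|\le C\eps\|v_t\|$. Choosing $\eps$ small, we conclude that $v_t\equiv0$.

\subsection{The Cahn--Hilliard system}

Let $\tilde\mu=\mu-\av\mu$. Averaging \eqref{CH} gives $\Delta\av\mu=0$, so that
$$
v_t=\Delta\tilde\mu,\qquad\tilde\mu=-\Delta\tv+G,\qquad\text{where } G=\nabla V(v)-\av{\nabla V(v)}.
$$
We have $\|G\|\le\|\nabla V(v)-\nabla V(\bar v)\|\le C\|\tv\|$. Set
$$
m=\|\nabla\tilde\mu\|,\qquad S=\|\tv\|+\|\nabla\tv\|+\|\nabla^2\tv\| ,
$$
and note that $\|\tilde\mu\|\le CS$.

The local energy identity now reads $\partial_te(v)=\dv(v_t\cdot\nabla v)+\mu\cdot v_t$. When it is averaged, both $\bar v$ and $\av\mu$ drop out, by \eqref{orth}. Multiplying by $\chi$ and integrating, we find
$$
\int\chi\av{\tilde\mu\cdot\Delta\tilde\mu}=\int\av{\Delta\tilde\mu\cdot\nabla\tv}\cdot\nabla\chi .
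$$
One more integration by parts on each side yields $m^2\le C\eps\,m(\|\tilde\mu\|+S)$. Hence
\begin{equation}\label{mS}
m\le C\eps S .
\end{equation}

We next bound $S$ in terms of $m$. Integrating by parts,
$$
\|\nabla\tv\|^2\le\|\tv\|\,\|\Delta\tv\|+\|\tv\|\,\|\nabla\tv\|,\qquad
\|\nabla^2\tv\|^2\le\|\Delta\tv\|^2+C\|\nabla\tv\|\,\|\nabla^2\tv\| ,
$$
so that $S\le C(\|\tv\|+\|\Delta\tv\|)$. Let $\psi$ be the time primitive of $\tilde\mu$ with zero mean. Then $\tv=\Delta\psi$, and $\|\nabla\psi\|\le m/\omega$ by Wirtinger's inequality. It follows that
$$
\|\tv\|^2=\int\chi\av{\tv\cdot\Delta\psi}\le CmS .
$$
Similarly,
$$
\|\Delta\tv\|^2=\int\chi\av{\Delta\tv\cdot(G-\tilde\mu)}\le C\|\Delta\tv\|\,\|\tv\|+mS+C\eps S^2 .
$$
Combining these estimates with \eqref{mS}, we obtain
$$
S^2\le CmS+C\eps S^2\le C\eps S^2 .
$$
For small $\eps$ this forces $S=0$, that is, $v=\bar v$.\qed

\end{document}
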